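\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\expE}{\mathbb{E}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem*{assumS}{Assumption S}
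\numberwithin{equation}{section}

\begin{document}

\title{The exact regularity of the stationary density\\ for systems with random switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularity of the stationary density of a randomly switched ODE, at arbitrary jump rates and in any dimension. It is governed by an exponent $\Lambda(r)$, which measures the growth of the part of the Jacobian that cannot be compensated by moving the jump times. The density is $C^r$ whenever $\Lambda(r)<0$. For controllable H\"ormander systems on a closed manifold it is bounded if and only if $\Lambda(0)<0$. For analytic systems, $\Lambda(r)$ gives the essential spectral radius on $C^r$ exactly. For generic vector fields the threshold is an explicit function of the jump rates and of the Lyapunov exponents of the individual flows. For controllable systems of three or more fields on a closed manifold, this threshold is generically the exact H\"older exponent of the density, however complicated the flows are.
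\end{abstract}

\section{Introduction}

A system with random switching follows one of finitely many smooth vector fields, and changes field at random times. Under a bracket condition at an accessible point it has a unique stationary distribution, which has a density \cite{BH,BLMZ}. Unlike that of a hypoelliptic diffusion, this density need not be smooth. The jumps spread mass out, but a contracting flow can concentrate it again before the next jump. Malrieu \cite[Open Question 4]{Mal} asked how smooth the density is. The purpose of this paper is to locate the threshold, at fixed jump rates and in any dimension.

In dimension one the answer is due to Bakhtin, Hurth and Mattingly \cite{BHM}, and to Hahn \cite{Hahn} when several fields vanish at the same point. In higher dimension, explicit thresholds have been found for two families: two transverse fields on the two-dimensional torus \cite{BHLM18,BT23}, and two linear fields \cite{BHLM21,BB}. For general systems, Bena\"im and Tough \cite{BT22} proved that the density is $C^k$ when the switching is fast enough, provided that the fields and their first brackets span. They also proved that it is unbounded near certain contracting sets when the switching is slow. Their rate for $C^k$ regularity is not explicit, and the rates in between are not covered.

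Our setting is as follows. Let $\calM$ be a closed Riemannian manifold of dimension $d$, let $E=\{1,\ldots,n\}$ with $n\geq2$, and let $v^1,\ldots,v^n$ be smooth vector fields with flows $\varphi^1_t,\ldots,\varphi^n_t$. We fix a compact set $M\subseteq\calM$ such that $\varphi^i_t(M)\subseteq M$ for all $i$ and all $t\geq0$. Systems on a compact invariant subset of $\Rm^d$ are included, by cutting the fields off away from $M$ and placing $M$ in a large torus. The process $(X_t,I_t)$ on $M\times E$ evolves by
\[
\dot X_t=v^{I_t}(X_t),\qquad I_t:i\mapsto j\quad\text{at rate}\quad q_{ij}(X_t)\quad(j\neq i).
\]
The rates $q_{ij}$, $j\ne i$, are smooth and strictly positive, constant rates being the main case. We write $\lambda_i=-q_{ii}=\sum_{j\neq i}q_{ij}$, and $\pi$ for the stationary density. We shall attach to the system an exponent $\Lambda(r)$, for $r\geq0$. Informally, our results are these.
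\begin{enumerate}
\item Theorem \ref{theo:regularity}: $\pi\in C^r$ whenever $\Lambda(r)<0$.
\item Theorem \ref{theo:bounded}: for controllable H\"ormander systems on $\calM$, the density is bounded if and only if $\Lambda(0)<0$. It is then H\"older continuous.
\item Theorem \ref{theo:radius}: for analytic fields, $\Lambda(r)$ determines the essential spectral radius on $C^r$.
\item Theorem \ref{theo:formula}: for generic fields, $\Lambda(r)<0$ if and only if $r<r_*$, where
\[
r_*=\inf_{i,\mu}\frac{\int\lambda_i\,d\mu+\chi_1(\mu)+\dots+\chi_d(\mu)}{|\chi_1(\mu)|}.
\]
Here $\mu$ ranges over the ergodic measures of $\varphi^i$ whose least Lyapunov exponent $\chi_1(\mu)$ is negative.
\item Theorem \ref{theo:exact} and Corollary \ref{cor:exact}: for controllable systems on $\calM$ with $n\geq3$, the number $r_*$ is generically the exact H\"older exponent of $\pi$. This extends to $n=2$, and to sets $M$ with boundary, under a condition on the minimising measure.
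\end{enumerate}

Several ingredients come from earlier work. Integration by parts in the jump times goes back to \cite{CP}, and was applied to switching systems in \cite{BHLM18}. Measuring the part of the Jacobian that the noise fails to compensate is an idea of Hairer and Mattingly \cite{HM}. Splitting a kernel into a smoothing part and a small remainder is the method of \cite{BT22,BT23,BB}. The combination of Lyapunov exponents in $r_*$ appears in \cite{BT23}, as a bound on the spectral radius of a single transfer operator. Theorem \ref{theo:radius} is a counterpart of the formula of Gundlach and Latushkin \cite{GL} for expanding maps.

\subsection*{Structure of the Paper}

The results are stated in Section \ref{sec:results}. Section \ref{sec:overview} outlines the proofs and establishes an estimate on which most of them rely. The five theorems are then proved, in order, in Sections \ref{sec:regularity} to \ref{sec:exact}.

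\section{Statement of Results}\label{sec:results}

For non-integer $r>0$, $C^r$ is the usual H\"older space. We write $C^r_M$ for the space of $C^r$ functions on $\calM\times E$, or on $\calM$, which vanish outside $M$. Densities are taken with respect to the Riemannian volume and are extended by zero. Thus $\pi\in C^r_M$ includes regularity across $\partial M$.

\begin{defin}
A point $x^*$ is accessible if each of its neighbourhoods can be reached from each $x\in M$ by following the flows forwards in time, one after another. A family of vector fields satisfies H\"ormander's condition at $x$ if the fields and their iterated brackets span $T_x\calM$. When no family is specified we mean $\{v^1,\ldots,v^n\}$.
\end{defin}

\begin{assumS}
H\"ormander's condition holds at some accessible point.
\end{assumS}

We impose this whenever we speak of $\pi$. It implies that $M$ has interior points and that the stationary distribution on $M\times E$ is unique and absolutely continuous. Moreover its support contains $(x,i)$ for every accessible $x$ and every $i$. See \cite[Sections 3 and 4]{BLMZ} and \cite[Section 4]{BT23}.

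Densities evolve under the semigroup $\calL_t$ with generator
\[
(\calG f)_i=-\dive(v^if_i)+\sum_{j\in E}q_{ji}f_j .
\]
Let $(Y_t,J_t)$ be the \emph{backward process} on $\calM\times E$: it solves $\dot Y_t=-v^{J_t}(Y_t)$, and $J_t$ jumps from $i$ to $j$ at rate $q_{ji}(Y_t)$. The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
\calL_tf(y,i)=\expE_{y,i}[W_tf(Y_t,J_t)],\qquad W_t=\exp\int_0^t\Big(\sum_{j\in E}q_{jJ_s}-\dive v^{J_s}\Big)(Y_s)\,ds.
\end{equation}
Given the path of $J$, let $\psi_{s,t}$ be the flow of the fields $-v^{J}$ from time $s$ to time $t$, and set
\[
R_t=\operatorname{span}\{D\psi_{s,t}(Y_s)\,v^{J_s}(Y_s):0\leq s\leq t\},\qquad
\Theta_t=\max_{|u|=1}\dist\big(D\psi_{0,t}(Y_0)u,\,R_t\big).
\]
The space $R_t$ consists of the directions in which $Y_t$ can be moved by changing the holding times. So $\Theta_t$ is the size of the part of the Jacobian which such changes cannot compensate. It vanishes exactly when $R_t=T_{Y_t}\calM$. We use the convention $0^0=0$, so that $\Theta_t^0=\Ind(\Theta_t>0)$.

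\begin{defin}
For $r\geq0$ and compact $K\subseteq M$, let
\[
a_{r,K}(t)=\sup_{y,i}\expE_{y,i}\big[W_t\Theta_t^r;\ Y_s\in K\text{ for all }s\leq t\big],\qquad
\Lambda_K(r)=\lim_{t\to\infty}\frac1t\log a_{r,K}(t).
\]
We write $a_r=a_{r,M}$ and $\Lambda(r)=\Lambda_M(r)$.
\end{defin}

The limit exists in $[-\infty,\infty)$ by submultiplicativity; see Section \ref{sec:overview}. Our first result applies to every smooth system.

\begin{theo}\label{theo:regularity}
Suppose that Assumption S holds, that $r\geq0$ and that $\Lambda(r)<0$. Then $\pi\in C^{r+\epsilon}_M$ for some $\epsilon>0$.
\end{theo}

For $r=0$ there is a converse, which includes the critical case.

\begin{theo}\label{theo:bounded}
Let $K$ be a compact set such that every point in a neighbourhood of $K$ is accessible and satisfies H\"ormander's condition. If $\pi$ is essentially bounded near $K\times E$, then $\Lambda_K(0)<0$.

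In particular, if $M=\calM$ and every point is accessible and satisfies H\"ormander's condition, then
\[
\pi\text{ is bounded}\iff\Lambda(0)<0\iff\pi\text{ is H\"older continuous.}
\]
\end{theo}

For $r>0$ the exponent is exact at the level of operators. We call $M$ \emph{trapping} if $\varphi^i_t(M)\subseteq\inte M$ for all $i$ and all $t>0$. This includes the case $M=\calM$.

\begin{theo}\label{theo:radius}
Suppose that $M$ is trapping and that the vector fields are real-analytic near $M$. Let $r>0$ be a non-integer. Then, for all large $z>0$, the essential spectral radius of $\mathcal R_z=\int_0^\infty e^{-zt}\calL_t\,dt$ on $C^r_M$ equals $1/(z-\Lambda(r))$.
\end{theo}

The operator $z\mathcal R_z$ is the transfer operator of the process sampled at exponential times. Its essential spectral radius on $C^r_M$ is therefore less than $1$ if and only if $\Lambda(r)<0$.

We next compute the threshold under the following condition.

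\begin{cond}\label{cond:pairs}
For all $i\neq j$, the pair $\{v^i,v^j\}$ satisfies H\"ormander's condition at every point of $M$.
\end{cond}

By Lobry's theorem \cite{Lobry}, an open and dense set of $n$-tuples of smooth vector fields satisfies this condition on all of $\calM$. Let $\mathrm{Erg}_i$ be the set of ergodic invariant probability measures of $\varphi^i$ supported in $M$. For $\mu\in\mathrm{Erg}_i$, let $\chi_1(\mu)\leq\dots\leq\chi_d(\mu)$ be its Lyapunov exponents. With $\inf\emptyset=\infty$, we define
\begin{equation}\label{eq:rstar}
r_*=\inf\Big\{\frac{\int\lambda_i\,d\mu+\chi_1(\mu)+\dots+\chi_d(\mu)}{|\chi_1(\mu)|}\ :\ i\in E,\ \mu\in\mathrm{Erg}_i,\ \chi_1(\mu)<0\Big\}.
\end{equation}

\begin{theo}\label{theo:formula}
Suppose that Condition \ref{cond:pairs} holds and that $r\geq0$. Then $\Lambda(r)<0$ if and only if $r<r_*$. If $0\leq r_*<\infty$, the infimum in \eqref{eq:rstar} is attained.
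\end{theo}

One cannot expect $r_*$ to be the exact exponent of $\pi$ for every system. If $M=\calM$, the fields are divergence free and the rates are constant, then each $\pi_i$ is constant, although $r_*$ may be finite. Our main theorem says that such cancellations are destroyed by a generic change of the rates and speeds.

Let $\mathcal Q$ be the set of constant rate matrices with positive off-diagonal entries, and let $\mathscr P=\mathcal Q\times C^\infty(\calM;(0,\infty))^n$. To $\sigma=(Q,g)\in\mathscr P$ we associate the process with constant rates $Q$ and vector fields $v^i/g_i$. We write $\pi^\sigma$ and $r_*(\sigma)$ for its stationary density and its threshold.

\begin{defin}\label{def:nondeg}
The parameter $\sigma$ is nondegenerate if $0<r_*(\sigma)<\infty$, and the infimum in \eqref{eq:rstar} is attained at some $(i,\mu)$ such that:
\begin{enumerate}
\item $\spt\mu\subseteq\inte M$;
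\item if $n=2$, then $\spt\mu$ contains no complete orbit of the other vector field.
\end{enumerate}
\end{defin}

\begin{theo}\label{theo:exact}
Suppose that Condition \ref{cond:pairs} holds and that every point of $M$ is accessible. Then there is a residual subset of $\mathscr P$ in which every nondegenerate $\sigma$ satisfies
\[
\sup\{r:\pi^\sigma\in C^r_M\}=r_*(\sigma).
\]
\end{theo}

When $M=\calM$ and $n\geq3$, both requirements of Definition \ref{def:nondeg} are void. Combining the theorems gives the following.

\begin{cor}\label{cor:exact}
Suppose that $M=\calM$, that $n\geq3$, that every point is accessible and that Condition \ref{cond:pairs} holds. For every $\sigma\in\mathscr P$, the density $\pi^\sigma$ is unbounded if $r_*(\sigma)\leq0$, and otherwise is $C^r$ for all $r<r_*(\sigma)$. For a residual set of $\sigma$, it is not $C^r$ for any $r>r_*(\sigma)$.
\end{cor}

No hyperbolicity is assumed of the flows. The corollary also decides when the density is $C^\infty$, a question left aside in \cite{BT22}. If no flow has a negative Lyapunov exponent, then $\pi$ is $C^\infty$ at all rates. Otherwise it is generically not $C^\infty$, however fast the switching.

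\begin{rmk}
We do not prove that $r_*$ is exact when the minimising measures all meet $\partial M$, nor for $n=2$ without the second requirement of Definition \ref{def:nondeg}. That requirement holds, for instance, if $\mu$ is carried by an equilibrium, or by a periodic orbit on which the other field does not vanish. When Condition \ref{cond:pairs} fails, our converse statements are Theorems \ref{theo:bounded} and \ref{theo:radius} only.
\end{rmk}

\begin{example}
If $d=1$, then $\Theta_t>0$ only when the path sits at a common zero of the fields it has used. So $\Lambda(r)$ is the supremum over $x\in M$ of the principal eigenvalue of the matrix
\[
\big(q_{ji}(x)-(1+r)\delta_{ij}(v^i)'(x)\big)_{i,j\in E(x)},\qquad E(x)=\{i:v^i(x)=0\}.
\]
When $E(x)=\{i\}$ this gives the threshold $\lambda_i=-(1+r)(v^i)'(x)$, as in \cite{BHM}. For larger $E(x)$, compare \cite{Hahn}.
\end{example}

\begin{example}
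Let $v^1(x)=Ax$ and $v^2(x)=A(x-e)$ on $\Rm^d$, with constant rates. Suppose that $A$ is stable and that $e,Ae,\ldots,A^{d-1}e$ are independent. Condition \ref{cond:pairs} holds on a large invariant ellipsoid, and the only ergodic measures are $\delta_0$ and $\delta_e$. Hence
\[
r_*=\frac{\min(\lambda_1,\lambda_2)+\operatorname{tr}A}{\max\{|\re\zeta|:\zeta\text{ an eigenvalue of }A\}},
\]
and we recover the sufficient condition of Bena\"im and Bichard \cite{BB}.
\end{example}

\section{Overview of the Proofs}\label{sec:overview}

The proofs treat $\calL_t$ as an average of compositions with diffeomorphisms, indexed by the holding times.
\begin{enumerate}
\item When the starting point is moved, we move the holding times so as to cancel as much as possible of the resulting displacement. What remains has size $\Theta_t$. This gives Proposition \ref{prop:upper} below, and then Theorem \ref{theo:regularity}.
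\item For Theorem \ref{theo:bounded}, we use $\pi$ as a supersolution.
\item For Theorem \ref{theo:radius}, we test against the $r$-th power of the distance to the submanifolds on which the paths with $\Theta_t>0$ end. All paths then contribute with the same sign.
\item Under Condition \ref{cond:pairs}, each jump raises $\dim R_t$ until it equals $d$. Only paths with fewer than $d$ jumps matter, and Theorem \ref{theo:formula} follows.
\item For Theorem \ref{theo:exact}, we show that regularity beyond $r_*$ would persist under analytic continuation in the rates. We continue to rates at which the process cannot jump into state $i$ near $\spt\mu$. There an obstruction built from a stable manifold of $\varphi^i$ gives a contradiction.
\end{enumerate}
The rest of this section collects the common tools.

\subsection{Paths}

For a concatenation of two paths, the space $R$ is the sum of that of the second piece and the transported space of the first. Hence $\Theta$ is at most the product of its values on the two pieces. By the Markov property $a_{r,K}$ is submultiplicative, so $\Lambda_K(r)$ exists and $a_{r,K}(t)\geq e^{\Lambda_K(r)t}$. As $M$ is forward invariant, $Y_t\in M$ implies that $Y_s\in M$ for all $s\leq t$. The same argument gives
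\begin{equation}\label{eq:window}
a_r(t+1)\leq C\sup_{y,i}\int_t^{t+1}\expE_{y,i}[W_s\Theta_s^r;\,Y_s\in M]\,ds .
\end{equation}

Let $\Omega$ be the disjoint union of the sets $(0,\infty)^{m+1}$, over all words $(i_0,\ldots,i_m)$ with $m\geq0$ and with consecutive letters distinct. We equip it with Lebesgue measure, and write $\Omega_i$ for the part where $i_0=i$. For $\omega=(i_0,\ldots,i_m;t_0,\ldots,t_m)$ and $y\in\calM$, put $|\omega|=\sum_l t_l$, $y_0=y$ and $y_{l+1}=\varphi^{i_l}_{-t_l}(y_l)$. With $V_i=\lambda_i+\dive v^i$, define
\[
\psi_\omega(y)=y_{m+1},\qquad w^i_t(y)=e^{-\int_0^tV_i(\varphi^i_{-s}y)\,ds},\qquad
w_\omega(y)=\prod_{l=0}^mw^{i_l}_{t_l}(y_l)\prod_{l=1}^mq_{i_li_{l-1}}(y_l).
\]
The measure $w_\omega(y)\,d\omega$ on $\Omega_i$ is the law of $(J_s)_{s\leq t}$ started from $(y,i)$, weighted by $W_t$ and integrated over $t$. We write $R_\omega(y)$ and $\Theta_\omega(y)$ for the corresponding values of $R_t$ and $\Theta_t$. Note that $R_\omega(y)$ is the range of $\partial_\omega\psi_\omega(y)$, the differential in the holding times.

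For a measurable function $\kappa\geq0$ on $\Omega$, let
\[
\calT_\kappa f(y,i)=\int_{\Omega_i}\kappa(\omega)\,w_\omega(y)\,f(\psi_\omega(y),i_m)\,d\omega .
\]
If $\kappa$ depends only on $|\omega|$, then $\calT_\kappa=\int\kappa(t)\calL_t\,dt$. Fix $r$. By Gronwall's inequality and Leibniz's rule, there is a constant $C$ such that $C^{m+1}e^{C|\omega|}$ bounds both $|w_\omega|\Theta_\omega^r$ and the norm of $f\mapsto w_\omega\, f\circ\psi_\omega$ on $C^r$. We call $\kappa$ a \emph{weight} if $\int\kappa\, C^{m+1}e^{C|\omega|}d\omega<\infty$. Bounded functions supported in some $\{|\omega|\leq T\}$ are weights. So are the functions $|\omega|^ke^{-z|\omega|}$, $k\geq0$, for all $z$ above a constant.

\subsection{H\"older norms}

Fix a finite atlas, and compact subsets of its charts whose interiors cover $\calM$. A \emph{segment} is a curve $\ell(h)=y+hu$, $0\leq h\leq h_0$, in one of these charts, with $y$ in the chosen compact subset and $|u|=1$. Here $h_0\le1$ is a small constant. For non-integer $r>0$ and any integer $p>r$, an equivalent norm on $C^r$ is
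\[
\|f\|_r=\|f\|_\infty+\sup_{\ell,\ 0<ph\leq h_0}h^{-r}|\Delta^p_h(f\circ\ell)|,\qquad
\Delta^p_hF=\sum_{a=0}^p(-1)^{p-a}\binom paF(ah);
\]
see \cite[Section 2.5]{Triebel}. It is lower semi-continuous under uniform convergence.

If $w$ is a smooth function of $h$ and $c$ is a smooth curve, then
\begin{equation}\label{eq:curve}
h^{-r}|\Delta^p_h(w\cdot f\circ c)|\leq\big(C\,|w(0)|\,|c'(0)|^r+o(1)\big)\|f\|_r\qquad\text{as }h\to0 .
\end{equation}
The constant does not depend on $w$, $c$ or $f$, and the $o(1)$ is uniform for $w$ and $c$ in bounded subsets of $C^\infty$. To see this, let $k=\lfloor r\rfloor$. The difference is at most $Ch^k$ times the oscillation of $(w\cdot f\circ c)^{(k)}$ on $[0,ph]$. This derivative is $w\,D^kf(c)[c',\ldots,c']$ plus Lipschitz terms, and the curve moves by at most $ph|c'(0)|+O(h^2)$.

For an operator $T$ on $C^r_M$ which is also bounded for the supremum norm, define
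\[
|T|_r=\lim_{\epsilon\to0}\ \sup\{\|Tf\|_r:\|f\|_r\leq1,\ \|f\|_\infty\leq\epsilon\}.
\]
On the unit ball of $C^r_M$, the supremum norm is small when the $L^1$ norm is small. So for each $A>|T|_r$ there is a $C$ such that
\begin{equation}\label{eq:LY}
\|Tf\|_r\leq A\|f\|_r+C\|f\|_{L^1}.
\end{equation}
Let $\gamma(T)$ be the infimum of those $\delta$ for which the image of the unit ball can be covered by finitely many sets of diameter $\delta$. The Arzel\`a--Ascoli theorem gives $\gamma(T)\leq2|T|_r$. Conversely, if $\|f_j\|_\infty\to0$, then $\liminf_{j'}\|Tf_j-Tf_{j'}\|_r\geq\|Tf_j\|_r$, and this gives $\gamma(T)\geq|T|_r$. Hence $T$ is compact if $|T|_r=0$. Nussbaum's formula \cite{Nuss}, $r_{\rm ess}(T)=\lim\gamma(T^k)^{1/k}$, becomes
\begin{equation}\label{eq:nuss}
r_{\rm ess}(T)=\lim_{k\to\infty}|T^k|_r^{1/k}.
\end{equation}

\subsection{The basic estimate}

\begin{prop}\label{prop:upper}
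For each non-integer $r>0$ there is a constant $C_0$ such that, for every weight $\kappa$,
\[
|\calT_\kappa|_r\leq C_0\sup_{y,i}\int_{\Omega_i}\kappa(\omega)\,|w_\omega(y)|\,\Theta_\omega(y)^r\,\Ind(\psi_\omega(y)\in M)\,d\omega .
\]
This remains true if the $q_{ij}$ are arbitrary smooth complex functions.
\end{prop}

\begin{proof}
Both sides are continuous in $\kappa$ for the weighted $L^1$ norm above, so we may assume that $\kappa\in C_c^\infty(\Omega)$. Let $A$ be the supremum on the right. Fix $i$, $\epsilon>0$ and a segment $\ell_0$. For a segment $\ell$ and a vector $\eta$ of variations of the holding times, write
\[
\xi(\omega,\ell,\eta)=D\psi_\omega(\ell(0))\,\ell'(0)-\partial_\omega\psi_\omega(\ell(0))\,\eta .
\]
The function $\omega\mapsto\Ind(\psi_\omega(\ell_0(0))\in M)\inf_\eta|\xi(\omega,\ell_0,\eta)|^r$ is upper semi-continuous. It is at most a constant times $\Theta_\omega^r\Ind(\psi_\omega\in M)$, evaluated at $\ell_0(0)$. So there is a strictly larger continuous function $G$ such that
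\begin{equation}\label{eq:G}
\int_{\Omega_i}\kappa(\omega)\,|w_\omega(\ell(0))|\,G(\omega)\,d\omega\leq CA+\epsilon
\end{equation}
for $\ell=\ell_0$, and hence for all $\ell$ near $\ell_0$ after doubling $\epsilon$.

By compactness we can write $\kappa=\sum_a\kappa_a$ on $\Omega_i$, a finite sum of non-negative smooth functions, so that the following holds for all $\ell$ near $\ell_0$. For each $a$, either $\psi_\omega(\ell(h))\notin M$ for all $\omega\in\spt\kappa_a$ and all small $h$, or there is a fixed vector $\eta_a$ with $|\xi(\omega,\ell,\eta_a)|^r<G(\omega)$ on $\spt\kappa_a$.

Let $f\in C^r_M$. Terms of the first kind contribute nothing to $\calT_\kappa f(\ell(h),i)$. In the other terms we translate the variable of integration, and obtain for small $h$
\[
\calT_\kappa f(\ell(h),i)=\sum_a\int\kappa_a(\omega-h\eta_a)\,w_{\omega-h\eta_a}(\ell(h))\,f\big(\psi_{\omega-h\eta_a}(\ell(h)),i_m\big)\,d\omega .
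\]
The curve $h\mapsto\psi_{\omega-h\eta_a}(\ell(h))$ has initial velocity $\xi(\omega,\ell,\eta_a)$. Applying \eqref{eq:curve} under the integral, and then \eqref{eq:G}, gives
\[
h^{-r}|\Delta^p_h(\calT_\kappa f(\cdot,i)\circ\ell)|\leq\big(C_0A+C\epsilon+o(1)\big)\|f\|_r,
\]
uniformly for $\ell$ near $\ell_0$. The set of segments is compact, so this holds uniformly over all segments. The rest of the norm of $\calT_\kappa f$, in which $h$ is bounded below, is at most $C_\epsilon\|f\|_\infty$. Thus $|\calT_\kappa|_r\leq C_0A+C\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{theo:regularity}}\label{sec:regularity}

Since $\Theta_t\leq e^{Ct}$, we have $\Lambda(r+\epsilon)\leq\Lambda(r)+C\epsilon$. It therefore suffices to prove that $\pi\in C^r_M$ when $r>0$ is a non-integer and $\Lambda(r)<0$.

Let $T=\int_t^{t+1}\calL_s\,ds$. Proposition \ref{prop:upper} gives $|T|_r\leq C_0\int_t^{t+1}a_r(s)\,ds$, which is less than $\frac12$ for large $t$. Fix such a $t$. By \eqref{eq:LY},
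\begin{equation}\label{eq:LY2}
\|Tf\|_r\leq\tfrac12\|f\|_r+C\|f\|_{L^1}.
\end{equation}
Take a smooth probability density $f$ supported in $M\times E$. The functions $T^kf$ are probability densities, so by \eqref{eq:LY2} they are bounded in $C^r_M$. A uniform limit point $\rho$ of their Ces\`aro averages is a probability density in $C^r_M$ with $T\rho=\rho$.

Each $\calL_s\rho$ is also a fixed point of $T$ in $C^r_M$. So \eqref{eq:LY2} gives $\|\calL_s\rho\|_r\leq2C$ for all $s\geq0$. Any uniform limit point of $\frac1S\int_0^S\calL_s\rho\,ds$, as $S\to\infty$, is then a stationary density in $C^r_M$. By uniqueness it equals $\pi$. \qed

\section{Proof of Theorem \ref{theo:bounded}}\label{sec:bounded}

Write $\calL_t=\calL^{\rm sing}_t+\calL^{\rm reg}_t$, by splitting the expectation in \eqref{eq:FK} according to whether $\Theta_t>0$ or $\Theta_t=0$.

Suppose that H\"ormander's condition holds at $y$, and let $i\in E$. There are $\omega\in\Omega_i$, with $|\omega|$ as small as we like, such that $\Theta_\omega(y)=0$. This follows from the proof of \cite[Theorem 4.4]{BLMZ}, applied to the fields $-v^j$; a short initial segment in state $i$ can be added because the property is open. The map $\omega'\mapsto\psi_{\omega'}(y')$ is then a submersion for $(\omega',y')$ near $(\omega,y)$. Hence there are a constant $c>0$, a state $j$, and a ball $O$ as close to $y$ as we like, such that
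\begin{equation}\label{eq:doeblin}
\int_0^1\calL^{\rm reg}_tf(y',i)\,dt\geq c\int_Of(x,j)\,dx
\end{equation}
for all $y'$ near $y$ and all Borel $f\geq0$.

If the points near $y$ are accessible, then $O\times\{j\}$ has positive stationary mass. Since $\calL_t\pi=\pi$ almost everywhere, \eqref{eq:doeblin} shows that
\begin{equation}\label{eq:positive}
\pi\text{ is essentially bounded away from zero near }(y,i).
\end{equation}

Let $\pi_*$ be the pointwise supremum of all continuous $f\geq0$ with $f\leq\pi$ almost everywhere. It is the limit of an increasing sequence of such functions. For any such $f$, the function $\calL_tf$ is continuous and is at most $\pi$ almost everywhere. By monotone convergence, $\calL_t\pi_*\leq\pi_*$ everywhere. By \eqref{eq:positive} and our hypothesis, $\pi_*$ is bounded above and away from zero near $K\times E$.

For $t\leq1$, the event $\{\Theta_1>0\}$ is contained in $\{\Theta_t>0\}$. So, on $K\times E$,
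\[
\calL^{\rm sing}_1\pi_*\leq\calL^{\rm sing}_t\calL_{1-t}\pi_*\leq\calL^{\rm sing}_t\pi_*\leq\pi_*-\calL^{\rm reg}_t\pi_* .
\]
We integrate over $t\in[0,1]$ and use \eqref{eq:doeblin} on a finite cover of $K\times E$. This gives $c'\in(0,1)$ such that $\calL^{\rm sing}_1\pi_*\leq(1-c')\pi_*$ on $K\times E$.

If $\Theta_k>0$, then $\Theta$ is positive on each of the $k$ unit pieces of the path. Therefore
\[
\expE_{y,i}\big[W_k\,\pi_*(Y_k,J_k);\ \Theta_k>0,\ Y_s\in K\text{ for all }s\leq k\big]\leq(\Ind_K\calL^{\rm sing}_1)^k\pi_*(y,i)\leq C(1-c')^k .
\]
As $\pi_*$ is bounded away from zero on $K\times E$, we conclude that $\Lambda_K(0)<0$. The second assertion follows by taking $K=\calM$ and applying Theorem \ref{theo:regularity}. \qed

\section{Proof of Theorem \ref{theo:radius}}\label{sec:radius}

We first reverse the inequality of Proposition \ref{prop:upper}.

\begin{prop}\label{prop:lower}
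Under the hypotheses of Theorem \ref{theo:radius} there is a constant $c_0>0$ such that, for every weight $\kappa$,
\[
|\calT_\kappa|_r\geq c_0\sup_{y,i}\int_{\Omega_i}\kappa(\omega)\,w_\omega(y)\,\Theta_\omega(y)^r\,\Ind(\psi_\omega(y)\in M)\,d\omega .
\]
\end{prop}

\begin{proof}
Fix $(y,i)$ and a segment $\ell$ with $\ell(0)=y$. Write $\Psi(\omega)=\psi_\omega(y)$ and
\[
\beta(\omega)=\dist\big(D\psi_\omega(y)\ell'(0),\,R_\omega(y)\big).
\]
As $M$ is trapping, a backward path lies on $\partial M$ at no more than one time. So $\{\Psi\in M\}$ agrees with the open set $\Omega'=\{\omega\in\Omega_i:\Psi(\omega)\in\inte M\}$ up to a null set. Also, $\Theta_\omega(y)^r$ is at most a constant times the sum of $\beta^r$ over the $d$ coordinate directions. It therefore suffices to prove that $|\calT_\kappa|_r\geq c\int_{\Omega'}\kappa\, w_\omega(y)\beta^r\,d\omega$.

\emph{The submanifolds.} The map $\Psi$ is analytic on $\Omega'$, so its rank is locally constant off a null set. By the constant rank theorem there are countably many embedded submanifolds $\Sigma_a\subseteq\inte M$, of dimension less than $d$, with the following property. For almost every $\omega\in\Omega'$ with $\dim R_\omega<d$, the point $\Psi(\omega)$ lies on some $\Sigma_a$ of dimension $\dim R_\omega$.

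The differential of a smooth function vanishes almost everywhere on its zero set. So for each $a$ we have $R_\omega\subseteq T\Sigma_a$ almost everywhere on $\Psi^{-1}(\Sigma_a)$. Assign each point of $\bigcup_a\Sigma_a$ to the first $\Sigma_a$ of least dimension which contains it. Then, for almost every $\omega\in\Omega'$ with $\dim R_\omega<d$, the space $R_\omega$ is the tangent space of the submanifold assigned to $\Psi(\omega)$.

Given $\epsilon>0$, choose finitely many compact sets $S_a$, each consisting of points assigned to $\Sigma_a$, such that $\Psi^{-1}(\bigcup_aS_a)$ carries all but $\epsilon$ of the measure $\kappa\, w_\omega(y)\beta^r\,d\omega$ on $\Omega'$. These sets are disjoint.

\emph{The test function.} For small $\delta$, let $\phi_a\geq0$ be a smooth cutoff which equals $1$ on $S_a$ and is supported within distance $\delta$ of $S_a$. We choose it with $|D^k\phi_a|\leq C_k\delta^{-k}$, where $C_k$ depends only on $\calM$. Set
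\[
f_\delta(x,j)=\sum_a\phi_a(x)\dist(x,\Sigma_a)^r\qquad(j\in E).
\]
After magnification by $1/\delta$ about points of $S_a$, the manifold $\Sigma_a$ converges smoothly to a plane. The function $|\cdot|^r$ is locally $C^r$. Hence, for $\delta$ small enough, $\|f_\delta\|_r\leq C_1$, with $C_1$ independent of the $\Sigma_a$ and the $S_a$. Moreover $f_\delta\in C^r_M$ and $\|f_\delta\|_\infty\leq C\delta^r$.

Fix such a $\delta$, and consider
\[
\lim_{h\to0}h^{-r}\Delta^p_h\big[(w_\omega\cdot f_\delta\circ\psi_\omega)\circ\ell\big].
\]
If $\Psi(\omega)\in\Sigma_a\cap\spt\phi_a$ for some $a$, the limit equals
\[
c_r\,w_\omega(y)\,\phi_a(\Psi(\omega))\dist\big(D\psi_\omega(y)\ell'(0),T\Sigma_a\big)^r,\qquad c_r=\sum_{k=0}^p(-1)^{p-k}\binom pkk^r .
\]
Otherwise $f_\delta$ is smooth near $\Psi(\omega)$, and the limit is zero because $p>r$. By the mean value theorem, $c_r$ is a value of the $p$-th derivative of $x^r$ on $(0,p)$. It is non-zero because $r$ is not an integer.

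All these limits have the same sign. By dominated convergence,
\[
\|\calT_\kappa f_\delta\|_r\geq|c_r|\Big(\int_{\Omega'}\kappa\, w_\omega(y)\beta^r\,d\omega-\epsilon\Big).
\]
We let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

We have $\mathcal R_z^k=\int_0^\infty\kappa_k(t)\calL_t\,dt$, where $\kappa_k(t)=t^{k-1}e^{-zt}/(k-1)!$. For any real $\Lambda'\in(\Lambda(r),z)$, Proposition \ref{prop:upper} gives
\[
|\mathcal R_z^k|_r\leq C_0\int_0^\infty\kappa_k(t)a_r(t)\,dt\leq C(z-\Lambda')^{-k}.
\]
If $\Lambda(r)=-\infty$, this and \eqref{eq:nuss} finish the proof. Otherwise, Proposition \ref{prop:lower} and \eqref{eq:window} give
\[
|\mathcal R_z^k|_r\geq c\,e^{\Lambda(r)(t+1)}\min_{[t,t+1]}\kappa_k\qquad\text{for all }t\ge0 .
\]
Taking $t=k/(z-\Lambda(r))$ and using Stirling's formula, the right-hand side is $(z-\Lambda(r))^{-k}e^{o(k)}$. The theorem follows from \eqref{eq:nuss}. \qed

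\section{Proof of Theorem \ref{theo:formula}}\label{sec:formula}

\begin{lem}\label{lem:rank}
Suppose that Condition \ref{cond:pairs} holds, and let $y\in\calM$. Then $\Theta_\omega(y)=0$ for almost every $\omega$ which has at least $d$ jumps and satisfies $\psi_\omega(y)\in M$.
\end{lem}

\begin{proof}
Fix a word. Let $\Psi_m(t_0,\ldots,t_m)$ be the position after the first $m+1$ flows, and let $R_m$ be the range of its differential. Then $v^{i_m}(\Psi_m)\in R_m$, and $R_{m+1}$ is an isomorphic image of $R_m+\Rm v^{i_{m+1}}(\Psi_m)$. So it suffices to show, for each $m$ and each $l<d$, that
\[
B=\{\Psi_m\in M,\ \dim R_m=l,\ v^{i_{m+1}}(\Psi_m)\in R_m\}
\]
is a null set.

If $l=0$, then at any point of $\Psi_m(B)$ both fields vanish, and so do all their brackets. Thus $B$ is empty. Let $l\geq1$, and suppose that $B$ has positive measure. On a subset of positive measure, a fixed set of $l$ partial derivatives of $\Psi_m$ spans $R_m$. We freeze the other variables, using Fubini's theorem, and localise. This gives an embedded $l$-dimensional submanifold $\Sigma$, and a set $B'\subseteq\Sigma\cap M$ of positive $l$-dimensional measure, at whose points $v^{i_m}$ and $v^{i_{m+1}}$ are both tangent to $\Sigma$.

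If two smooth fields are tangent to $\Sigma$ at almost every point of $B'$, then so is their bracket. Indeed, in coordinates which flatten $\Sigma$, their normal components vanish almost everywhere on $B'$, and therefore so do the tangential derivatives of those components. By induction, all iterated brackets of $v^{i_m}$ and $v^{i_{m+1}}$ are tangent to $\Sigma$ almost everywhere on $B'$. This contradicts Condition \ref{cond:pairs}.
\end{proof}

We next consider a single flow, allowing $\lambda_i$ to be complex. For $t\geq0$ and $r\geq0$, let
\[
U^i_tf=w^i_t\cdot f\circ\varphi^i_{-t},\qquad b^i_r(t)=\sup\{|w^i_t(y)|\,\|D\varphi^i_{-t}(y)\|^r:\varphi^i_{-t}(y)\in M\},
\]
and
\[
\Lambda^i(r)=\max_{\mu\in\mathrm{Erg}_i}\Big(-\int\re\lambda_i\,d\mu-\sum_{l=1}^d\chi_l(\mu)-r\chi_1(\mu)\Big).
\]

\begin{lem}\label{lem:single}
The maximum defining $\Lambda^i(r)$ is attained, and $\frac1t\log b^i_r(t)\to\Lambda^i(r)$. If $r>0$ is a non-integer and $\Lambda'>\max(\Lambda^i(0),\Lambda^i(r))$, then the norm of $U^i_t$ on $C^r_M$ is at most $Ce^{\Lambda't}$.
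\end{lem}

\begin{proof}
Written in terms of $x=\varphi^i_{-t}(y)$, the logarithm of the quantity in $b^i_r(t)$ is a continuous subadditive cocycle $F_t(x)$ over the semiflow $\varphi^i$ on $M$. Schreiber's theorem \cite{Sch} states that, for such a cocycle,
\[
\lim_{t\to\infty}\frac1t\max_MF_t=\sup_{\mu\text{ ergodic}}\ \inf_{t>0}\frac1t\int F_t\,d\mu .
\]
The functional of $\mu$ on the right is upper semi-continuous and affine, so the supremum is attained. Oseledets' theorem and the identity $\int\dive v^i\,d\mu=\sum_l\chi_l(\mu)$ identify it with $\Lambda^i(r)$.

By \eqref{eq:curve} we have $|U^i_t|_r\leq Cb^i_r(t)$. Choose $\Lambda''$ with $\max(\Lambda^i(0),\Lambda^i(r))<\Lambda''<\Lambda'$. For one large $t$, \eqref{eq:LY} gives $\|U^i_tf\|_r\leq e^{\Lambda''t}\|f\|_r+C\|f\|_\infty$. We iterate this, using $\|U^i_sf\|_\infty\leq Ce^{\Lambda''s}\|f\|_\infty$.
\end{proof}

We now prove the theorem. Suppose first that $\Lambda^i(r)<0$ for all $i$. By Lemma \ref{lem:rank}, only paths with $m<d$ jumps contribute to the right-hand side of \eqref{eq:window}. For these,
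\[
w_\omega\Theta_\omega^r\Ind(\psi_\omega\in M)\leq C\prod_{l=0}^mb^{i_l}_r(t_l)\leq Ce^{-\epsilon|\omega|}.
\]
Hence $\Lambda(r)<0$.

Conversely, suppose that $\Lambda(r)<0$, and let $\mu\in\mathrm{Erg}_i$. If $\chi_1(\mu)\geq0$, the term of $\mu$ in $\Lambda^i(r)$ is negative, since $\lambda_i>0$. If $\chi_1(\mu)<0$, consider the path with no jumps from a $\mu$-typical point. Its space $R_t$ is spanned by $v^i(Y_t)$, which either vanishes or lies in the Oseledets space of exponent $0$. Angles between Oseledets spaces decay subexponentially, so $\Theta_t=e^{-\chi_1(\mu)t+o(t)}$. With Birkhoff's theorem this gives
\[
0>\Lambda(r)\geq-\int\lambda_i\,d\mu-\sum_l\chi_l(\mu)-r\chi_1(\mu).
\]
Hence $\Lambda^i(r)<0$ for all $i$.

So $\Lambda(r)<0$ if and only if $\max_i\Lambda^i(r)<0$, that is, if and only if every ratio in \eqref{eq:rstar} exceeds $r$. Each $\Lambda^i$ is continuous, so this property persists when $r$ is slightly increased. It is therefore equivalent to $r<r_*$. Taking $r=r_*$ shows that the infimum is attained when $0\leq r_*<\infty$. \qed

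\section{Proof of Theorem \ref{theo:exact}}\label{sec:exact}

It is convenient to keep the fields $v^i$ fixed, and to let $\sigma=(Q,g)$ act through the rates $q_{ij}=g_iQ_{ij}$. If $\rho$ is the stationary density for these rates, then $\pi^\sigma_i$ is proportional to $g_i\rho_i$, so the two have the same regularity. A change of speed preserves the supports of the invariant measures and the ratios in \eqref{eq:rstar}. From now on we identify $\sigma$ with these rates. All H\"older exponents below, other than $r_*$, are chosen to be non-integers.

By Theorems \ref{theo:regularity} and \ref{theo:formula}, only the upper bound on the regularity remains to be proved. For non-integer rational $r>0$ and $C\in\mathbb N$, the set of rates whose stationary density has $C^r$ norm at most $C$ is closed. This follows from the Arzel\`a--Ascoli theorem and uniqueness. By Baire's theorem it suffices to show that its nondegenerate points with $r_*<r$ form a nowhere dense set.

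Suppose that they do not. Then
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{the stationary densities are bounded in $C^r_M$ on an open set $\mathscr U\subseteq\mathscr P$,}\\
\text{and $\mathscr U$ contains a nondegenerate $q$ with $r_*:=r_*(q)<r$.}
\end{gathered}
\end{equation}
Fix $(i,\mu)$ as in Definition \ref{def:nondeg}, and write $P_i=\dive(v^i\,\cdot)+\lambda_i$. We defer the proof of the following proposition, which concerns scalar functions.

\begin{prop}\label{prop:obstruction}
For each $r_2>r_*$ there is a bounded linear functional $\Xi$ on $C^{r_2}_M$ such that:
\begin{enumerate}
\item $\Xi$ does not vanish identically on $C_c^\infty(\inte M)$;
\item $\Xi(P_iu)=0$ whenever $u$ and $P_iu$ both lie in $C^{r_2}_M$;
\item for each neighbourhood $O$ of $\spt\mu$ there is a $C$ such that $|\Xi(f)|\leq C\|f\|_\infty$ whenever $f$ vanishes on $O$.
\end{enumerate}
\end{prop}

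We also need to propagate regularity along holomorphic families.

\begin{lem}\label{lem:two}
Let $\mathcal O\subseteq\mathbb C$ be bounded, open and connected. Let $I\subseteq\mathcal O$ be a compact real interval of positive length, and let $\mathcal C\subseteq\mathcal O$ be compact. There is a $\theta\in(0,1)$ with the following property. Suppose that $s<s'$, that $F:\mathcal O\to C^s$ is holomorphic and bounded by $A$, and that $\|F\|_{s'}\leq A$ on $I$. Then $\|F\|_{s''}\leq CA$ on $\mathcal C$ for every $s''\leq(1-\theta)s+\theta s'$. We may take $\theta$ as close to $1$ as we like if $\mathcal C$ is close enough to an interior point of $I$.
\end{lem}

\begin{proof}
The holomorphic function $z\mapsto\Delta^p_h(F(z)\circ\ell)$ is bounded by $CAh^s$ on $\mathcal O$ and by $CAh^{s'}$ on $I$. By the two-constants theorem \cite[Section 4.3]{Ran} it is bounded on $\mathcal C$ by $CAh^{(1-\theta)s+\theta s'}$, where $\theta$ is a lower bound on $\mathcal C$ for the harmonic measure of $I$ in $\mathcal O\setminus I$. This harmonic measure is positive, and tends to $1$ at $I$.
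\end{proof}

\subsection*{Step 1: a holomorphic family of rates}

We define a matrix $\tilde q$ with zero row sums and with the same $i$-th row as $q$.

If $n\geq3$, then for each $k\neq i$ we replace $Q_{ki}$ by $0$, and add its former value to another off-diagonal entry of row $k$. We keep the same $g$. The diagonal is unchanged.

If $n=2$, let $k$ be the other state. By compactness, some closed neighbourhood of $\spt\mu$ contains no complete orbit of $v^k$. Let $\phi\geq0$ be smooth and vanish exactly on this neighbourhood. Then $\int\phi\,d\mu'>0$ for every $\varphi^k$-invariant probability measure $\mu'$, and these integrals are bounded away from zero by compactness. We set $\tilde q_{ki}=-\tilde q_{kk}=A\phi$, with $A$ so large that $A\int\phi\,d\mu'\geq\max\lambda_k$ for all such $\mu'$.

Let $q^z=q+z(\tilde q-q)$ for $\re z>0$, and let $\lambda^z_k=-q^z_{kk}$. In both cases:
\begin{itemize}
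\item $\tilde q_{ki}=0$ near $\spt\mu$ for all $k\neq i$;
\item $\int\re\lambda^z_k\,d\mu'\geq\int\lambda_k\,d\mu'$ for all $k$ and all $\mu'\in\mathrm{Erg}_k$;
\item $q^z\in\mathscr U$ for all $z$ in some compact interval $I\subset(0,1)$ of positive length.
\end{itemize}

Write the corresponding generator as $\calG^z=\mathcal N^z-P^z$. Here $P^z$ is diagonal, with entries $\dive(v^k\,\cdot)+\lambda^z_k$, and $\mathcal N^z$ is the off-diagonal multiplication operator.

Let $0<s<r_*$. By Lemma \ref{lem:single}, the semigroups generated by the entries of $-P^z$ decay exponentially on $C^s_M$. Their time integrals give a bounded inverse $(P^z)^{-1}$, which is holomorphic in $z$ by the resolvent identity. The operator $((P^z)^{-1}\mathcal N^z)^d(P^z)^{-1}$ is a norm limit of operators $\calT_\kappa$, with $\kappa$ supported on paths with $d$ jumps. By Proposition \ref{prop:upper} and Lemma \ref{lem:rank}, it is compact. Thus $1-(P^z)^{-1}\mathcal N^z$ is Fredholm of index zero on $C^s_M$.

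Fix $f_0\in C_c^\infty(\inte M\times E)$ with integral $1$, and let
\[
\mathcal A^zu=-\calG^zu+\Big(\int u\Big)f_0 ,
\]
where integrals include the sum over $E$. The rows of $q^z$ sum to zero, so $\int\mathcal A^zu=\int u$. If $z\in I$ and $\mathcal A^zu=0$, then $u$ is stationary and has integral zero. By uniqueness of the stationary distribution, $u=0$.

So $(P^z)^{-1}\mathcal A^z$ is a holomorphic family of Fredholm operators which is invertible on $I$. By the analytic Fredholm theorem \cite{GS}, the inverse $H^z=(\mathcal A^z)^{-1}$ is meromorphic on $\{\re z>0\}$, with principal parts of finite rank and with no poles on $I$. We note that
\[
-\calG^zH^zf=f\quad\text{if }\int f=0,
\]
and that $\pi^z:=H^zf_0$ is the stationary density for $z\in I$.

Fix $s_0\in(0,r_*)$. Away from the poles of $H^z$ on $C^{s_0}_M$, the operator $\mathcal A^z$ is injective on $C^s_M$ for every $s\in(s_0,r_*)$. It is therefore invertible there too.

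\subsection*{Step 2: regularity of the linear response}

Let $b=(q_{il})_{l\in E}$ be the $i$-th row of $q$. Its entries sum to zero. We claim that there is an $r_1>r_*$ such that
\begin{equation}\label{eq:response}
\sup_{z\in I}\|H^z(fb)\|_{r_1}<\infty\qquad\text{for all }f\in C_c^\infty(\inte M).
\end{equation}

For a smooth real function $\gamma$, multiplying the $i$-th row of $q^z$ by $1+\epsilon\gamma$ changes the generator to $\calG^z+\epsilon B$, where $Bu=\gamma u_ib$. There are $N>r$ and $\epsilon_0>0$ such that these rates lie in $\mathscr U$ whenever $z\in I$, $\|\gamma\|_N\leq1$ and $\epsilon\in[-\epsilon_0,\epsilon_0]$. After reducing $\epsilon_0$, their stationary density is $(1-\epsilon H^zB)^{-1}\pi^z$. This expression is holomorphic and bounded in $C^{s_0}_M$ on the disc $|\epsilon|<2\epsilon_0$. By \eqref{eq:hyp} it is bounded in $C^r_M$ on $[-\epsilon_0,\epsilon_0]$.

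Fix $r'\in(r_*,r)$. We apply Lemma \ref{lem:two} on a small circle about $\epsilon=0$, and then Cauchy's formula for the derivative. This gives
\[
\|H^z(\gamma\pi^z_ib)\|_{r'}\leq C\|\gamma\|_N,\qquad z\in I .
\]
By approximation, this holds for all $\gamma\in C^N$.

The linear map $\gamma\mapsto H^z(\gamma\pi^z_ib)$ is also bounded from $C^s$ to $C^s$ for every $s<r_*$, uniformly over $z\in I$. We use real interpolation of H\"older spaces \cite[Section 2.4]{Triebel}, with parameter $\vartheta=(r-r_*)/N$. Since $(1-\vartheta)s+\vartheta N<r$, the map is bounded from $C^r$ to $C^{r_1}$ with $r_1=(1-\vartheta)s+\vartheta r'$. If $s$ is close enough to $r_*$, then $r_1>r_*$.

Finally, $\pi^z_i$ is positive on $\inte M$ by \eqref{eq:positive}, and depends continuously on $z\in I$. So $\gamma=f/\pi^z_i$ is bounded in $C^r$, uniformly over $z\in I$. This proves \eqref{eq:response}.

\subsection*{Step 3: continuation to $z=1$}

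Let $\mathcal C$ be a small circle about $1$ which meets no pole and encloses no pole other than, possibly, $1$. Let $\mathcal O$ be a connected neighbourhood of $I\cup\mathcal C$ whose closure is compact in $\{\re z>0\}$ and contains no pole.

For $f\in C_c^\infty(\inte M)$, the function $u^z=H^z(fb)$ is holomorphic and bounded on $\mathcal O$, with values in $C^s_M$, for every $s<r_*$. The number $\theta$ in Lemma \ref{lem:two} does not depend on $s$. Taking $s$ close to $r_*$ and using \eqref{eq:response}, we obtain an $r_2>r_*$, independent of $f$, such that $u^z$ is bounded in $C^{r_2}_M$ on $\mathcal C$.

Let $u^{(0)}$ and $u^{(-1)}$ be the Laurent coefficients of $u^z$ at $z=1$, of orders $0$ and $-1$. By Cauchy's formula they lie in $C^{r_2}_M$. As linear functions of $f$, both are bounded on $C^{s_0}_M$, and $u^{(-1)}$ has finite rank. On a finite-dimensional space all norms are equivalent, so
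\begin{equation}\label{eq:laurent}
\|u^{(0)}\|_\infty+\|u^{(-1)}\|_{r_2}\leq C\|f\|_{s_0}.
\end{equation}

We have $-\calG^zu^z=fb$ and $q^z=\tilde q+(z-1)(\tilde q-q)$. The $i$-th component of this equation, at order zero in $z-1$, reads
\[
P_iu^{(0)}_i=q_{ii}f+\sum_{k\neq i}\tilde q_{ki}u^{(0)}_k+\sum_{k\neq i}(\tilde q_{ki}-q_{ki})u^{(-1)}_k .
\]
Apply the functional $\Xi$ of Proposition \ref{prop:obstruction}. The left-hand side gives zero. The first sum vanishes on a fixed neighbourhood of $\spt\mu$. So \eqref{eq:laurent} gives $|\Xi(q_{ii}f)|\leq C\|f\|_{s_0}$. As $q_{ii}$ is smooth and never zero,
\[
|\Xi(f)|\leq C\|f\|_{s_0}\qquad\text{for all }f\in C_c^\infty(\inte M).
\]

The semigroup $U^i_t$ preserves $C_c^\infty(\inte M)$, and $f-U^i_tf=P_i\int_0^tU^i_sf\,ds$. Hence $\Xi(f)=\Xi(U^i_tf)$. Since $s_0<r_*$, Lemma \ref{lem:single} shows that $\|U^i_tf\|_{s_0}\to0$. Therefore $\Xi$ vanishes on $C_c^\infty(\inte M)$, which is a contradiction.

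It remains to prove Proposition \ref{prop:obstruction}.

\subsection*{Proof of Proposition \ref{prop:obstruction}}

We drop the index $i$ from $\varphi^i$, $U^i$, $V_i$ and $P_i$. Let $\chi=|\chi_1(\mu)|$ and $\bar r=\lfloor r_*\rfloor$. By the choice of $\mu$,
\[
\int V\,d\mu=r_*\chi,\qquad\Lambda^i(r_*)=0,\qquad\Lambda^i(0)<0 .
\]
Put $\alpha=(\bar r+1-r_*)\chi/2>0$. By Lemma \ref{lem:single} and the continuity of $\Lambda^i$, we can choose $s$ with $r_*<s<\min(r_2,\bar r+1)$ such that
\begin{equation}\label{eq:slow}
\|U_t\|_{C^s_M}\leq Ce^{\alpha t/2}\qquad(t\geq0).
\end{equation}

Ruelle's stable manifold theorem \cite{Ruelle}, applied to $\varphi_1$, states that for $\mu$-almost every $x$ the set
\[
W=\Big\{y:\limsup_{t\to\infty}\frac1t\log\dist(\varphi_ty,\varphi_tx)\leq-\chi\Big\}
\]
is an immersed manifold of positive dimension through $x$. Fix such an $x\in\spt\mu$ for which the forward time average of $V$ is $\int V\,d\mu$, and write $x_t=\varphi_tx$.

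Choose distinct points $y_1,\ldots,y_L\in W\cap\inte M$, where $L$ exceeds the dimension of the space of $\bar r$-jets of functions at $x$. For $c\in\Rm^L$ and $t\in\Rm$, define
\[
\nu_t(f)=\sum_{a=1}^Lc_a\exp\Big(\int_0^tV(\varphi_{t'}y_a)\,dt'\Big)f(\varphi_ty_a).
\]
Then $\nu_{t+t'}\circ U_{t'}=\nu_t$ for $t'\geq0$. Since $\Lambda^i(0)<0$, there is an $\epsilon>0$ such that
\begin{equation}\label{eq:past}
|\nu_t(f)|\leq Ce^{-\epsilon|t|}\|f\|_\infty\qquad\text{for }t\leq0\text{ and }f\in C^s_M .
\end{equation}

\emph{Decay in the future.} We shall choose $c\neq0$ so that $\nu_t$ also decays exponentially, in the dual of $C^s_M$, as $t\to+\infty$. In that limit $\nu_t$ has total variation at most $e^{r_*\chi t+o(t)}$, and it is carried by points within $e^{-\chi t+o(t)}$ of $x_t$.

For large integers $m$, let $j_m(f)$ be the value of $\nu_m$ on the Taylor polynomial of $f$ of degree $\bar r$ at $x_m$, taken in one of our charts. By Taylor's theorem,
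\begin{equation}\label{eq:taylor}
|\nu_m(f)-j_m(f)|\leq e^{-(s-r_*)\chi m+o(m)}\|f\|_s,\qquad
|\nu_m(f)-j_m(f)|\leq e^{-2\alpha m+o(m)}\|f\|_{C^{\bar r+1}} .
\end{equation}

The functional $\mathcal E_m=j_{m+1}\circ U_1-j_m$ depends only on the $\bar r$-jet of $f$ at $x_m$. To evaluate it we may therefore replace $f$ by its Taylor polynomial, multiplied by a cutoff supported in $\inte M$. The new function has $C^{\bar r+1}$ norm at most $C\|f\|_s$, because $x_m$ stays in the compact set $\spt\mu\subseteq\inte M$. Since
\[
\mathcal E_m=(j_{m+1}-\nu_{m+1})\circ U_1-(j_m-\nu_m),
\]
the second bound in \eqref{eq:taylor} gives $|\mathcal E_m(f)|\leq Ce^{-\alpha m}\|f\|_s$.

By \eqref{eq:slow}, the increments $j_{m+1}\circ U_{m+1}-j_m\circ U_m=\mathcal E_m\circ U_m$ are summable. So $j_m\circ U_m$ converges to a linear functional of the $\bar r$-jet at $x$. The limit is linear in $c$, and by the choice of $L$ we can take $c\neq0$ such that it is zero. For this $c$,
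\[
j_m=-\sum_{l\geq m}\mathcal E_l\circ U_{l-m}.
\]
Indeed, both sides depend only on the $\bar r$-jet at $x_m$, they agree after composition with $U_m$, and every such jet is the jet of some $U_mf$. By \eqref{eq:slow} again, $|j_m(f)|\leq Ce^{-\alpha m}\|f\|_s$.

We combine this with the first bound in \eqref{eq:taylor} and with \eqref{eq:past}. After reducing $\epsilon$, we obtain
\[
|\nu_t(f)|\leq Ce^{-\epsilon|t|}\|f\|_s\qquad\text{for all }t\in\Rm\text{ and }f\in C^s_M .
\]

\emph{The functional.} For $k\geq0$, define the bounded functional
\[
\Xi_k=\frac1{k!}\int_\Rm t^k\nu_t\,dt
\]
on $C^s_M$. These are the Taylor coefficients at $0$ of $\int_\Rm e^{\zeta t}\nu_t\,dt$, which is holomorphic in the strip $|\re\zeta|<\epsilon$. There is an $f\in C_c^\infty(\inte M)$ with $\nu_0(f)\neq0$. By uniqueness for the Fourier transform, $\Xi_k(f)\neq0$ for some $k$.

Let $k$ be the least index for which $\Xi_k$ does not vanish identically on $C_c^\infty(\inte M)$, and set $\Xi=\Xi_k$. The first property holds by definition.

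A function in $C^{r_2}_M$ vanishes, with its derivatives, on the closure of $\calM\setminus M$, which is the complement of $\inte M$. By cutting off and mollifying, it is a $C^s$ limit of functions in $C_c^\infty(\inte M)$. Hence $\Xi_{k-1}=0$ on $C^{r_2}_M$, where we put $\Xi_{-1}=0$. If $u$ and $Pu$ lie in $C^{r_2}_M$, then $\frac d{dt}\nu_t(u)=\nu_t(Pu)$. Integrating by parts gives $\Xi(Pu)=-\Xi_{k-1}(u)=0$, which is the second property.

For all large $t$, the measure $\nu_t$ is carried by any given neighbourhood of $\spt\mu$. The third property therefore follows from \eqref{eq:past}. This proves Proposition \ref{prop:obstruction}, and completes the proof of Theorem \ref{theo:exact}. \qed

\end{document}
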